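\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title[Canonical degenerations of Fano threefolds]
{Canonical degenerations of the quadric threefold and of del Pezzo threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\tU}{\mathsf U}
\newcommand{\tH}{\mathsf H}
\newcommand{\tT}{\mathsf T}
\newcommand{\tP}{\mathsf P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
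\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We classify the Fano $3$-folds with canonical singularities that are degenerations of the smooth quadric or of smooth del Pezzo $3$-folds of degree at most $5$. In particular, the quadric has exactly $12$ such degenerations, counting itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$, and our terminology for singularities is that of \cite{KM}.

Apart from $\PP^3$, the smooth Fano $3$-folds of Picard number $1$ and index $q\geq 2$ form six families: the quadric $Q$ and the del Pezzo $3$-folds $V_d$ of degree $1\leq d\leq 5$ (see \cite{IP}). We write $h$ for the Hodge number $h^{1,2}$, and $2g-2$ for the degree of an anti-canonical surface with respect to the ample generator of the Picard group:
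\[
\begin{array}{c|cccccc}
V & Q & V_1 & V_2 & V_3 & V_4 & V_5\\ \hline
q & 3 & 2 & 2 & 2 & 2 & 2\\
g & 4 & 2 & 3 & 4 & 5 & 6\\
h & 0 & 21 & 10 & 5 & 2 & 0
\end{array}
\]
Let $V$ be one of these families. A Fano $3$-fold $X$ with canonical singularities is a \emph{canonical degeneration} of $V$ if it is the central fiber of a flat projective family $\mathcal X\to C$ over a smooth pointed curve, where $K_{\mathcal X}$ is $\mathbb Q$-Cartier and the other fibers are smooth members of $V$.

For $\PP^3$ the corresponding degenerations are known. DeVleming \cite{DeV} showed that $\PP^3$ has no singular terminal degeneration. Ascher, DeVleming, and Liu \cite[Theorem~1.5]{ADL} deduced from wall crossing for K-moduli spaces that it has exactly four Gorenstein canonical degenerations. H\"oring and Peternell \cite{HP} treated its canonical degenerations by birational methods. For $V_2$, $V_3$, and $V_4$, the K-moduli spaces are described in \cite{ADL,LX,SS}, but they only see K-semistable limits. To our knowledge, the following problem has remained open.

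\begin{prob}\label{prob}
Classify the canonical degenerations of $Q,V_1,\dots,V_5$.
\end{prob}

There are two difficulties. The limit $A$ of the ample generator is only a Weil divisor, so the theorems of Kobayashi--Ochiai and Fujita do not apply to it. Moreover, numerical invariants do not decide whether a candidate can be smoothed. The following examples, which are special cases of our results, show both phenomena.

\begin{ex}
\begin{enumerate}
\item A general hypersurface $X_{10}\subset\PP(1,1,3,5,9)$ is Gorenstein and canonical. It has $-K_X\sim 3A$, and $(X,A)$ has the Hilbert function of the quadric. It is not a degeneration of $Q$.
\item The weighted projective space $\PP(1,2,6,9)$ is a special member of the same family of hypersurfaces. It is a degeneration of $Q$.
\end{enumerate}
\end{ex}

We solve Problem~\ref{prob}. The answer involves hypersurfaces $X(\Phi)$ in weighted scrolls. These, together with the four types of equations $\Phi$ that occur, are defined in \S\,\ref{sub.scroll}.

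\begin{thm}\label{thm.main}
Let $V$ be one of $Q,V_1,\dots,V_5$. The canonical degenerations of $V$ are exactly the following.
\begin{enumerate}
\item The $3$-folds with canonical singularities of the form
\[
\begin{array}{ll}
Q\colon\ X_2\subset\PP^4, & V_1\colon\ X_{2,6}\subset\PP(1^3,2^2,3),\\
V_2\colon\ X_{2,4}\subset\PP(1^4,2^2),\qquad & V_3\colon\ X_{2,3}\subset\PP(1^5,2),\\
V_4\colon\ X_{2,2}\subset\PP^5, & V_5\colon\ X_{\mathrm{Pf}}\subset \PP^6.
\end{array}
\]
Here $X_{\mathrm{Pf}}$ is cut out by the $4\times4$ Pfaffians of a skew-symmetric $5\times 5$ matrix of linear forms.
\item The $3$-folds $X(\Phi)$, where $\Phi$ is an admissible equation that involves the variable $s$, has a type listed for $V$ in Table~\ref{tab}, and satisfies the condition in the last column.
\end{enumerate}
\end{thm}

For the quadric the list is finite.

\begin{cor}\label{cor.Q}
Up to isomorphism, $Q$ has exactly $12$ canonical degenerations:
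\begin{enumerate}
\item the quadrics of rank $5$, $4$, and $3$;
\item the $3$-fold $X(z^2+y^3+sx^3)$ of type $\tU$;
\item the $3$-folds $X(y^2+sx_1+cx_2^4)$ of type $\tH(2,1)$, where $c\in\{t_0t_1,\ t_0^2,\ 0\}$;
\item the hypersurfaces $\{y^2+st_0+t_1^4c=0\}\subset\PP(1,1,3,5,9)$, with coordinates $t_0,t_1,x_2,y,s$, where
$c\in\{x_2^2+t_1^6,\ x_2^2,\ t_1^3x_2,\ t_1^6,\ 0\}$.
\end{enumerate}
\end{cor}

Reid's Riemann--Roch formula forces a canonical degeneration to be Gorenstein, so it contains an anti-canonical K3 surface $S$. We determine every way to extend the graded ring of $S$ by a variable of degree $q$ (\S\,\ref{sec.ext}). A dimension count over the moduli space of K3 surfaces then smooths all extensions outside seven exceptional cases (\S\,\ref{sec.smooth}). We settle those cases using the intersection form on $3$-cycles (\S\,\ref{sec.obs} and \S\,\ref{sec.exc}).

The study of extensions through deformations of negative weight goes back to Pinkham \cite{Pin} and Reid \cite{Rei90}; see \cite{CD,DS} for K3 surfaces with a divisible polarization. The role of $h^{1,2}$ in the dimension count was found by Beauville \cite{Bea}. Anti-canonical K3 surfaces are also used to study K-semistable degenerations, for instance in \cite{ADL,KLPZ}.

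\section{Preliminaries}

From now on $V$ is fixed, and $q,g,h$ are its invariants.

\subsection{Reid's formula and anti-canonical surfaces}

Let $X$ be a projective canonical $3$-fold. By \cite[(10.3)]{Rei87},
\begin{equation}\label{eq.reid}
c_1(X)\cdot c_2(X)+\sum_i\Big(r_i-\frac1{r_i}\Big)=24\chi(X,\OO_X),
\end{equation}
where the $r_i\geq2$ are the indices of the points in the basket of $X$. The Cartier index of $K_X$ is their least common multiple. If $X$ is a Gorenstein canonical Fano $3$-fold, then a general member of $|-K_X|$ is a K3 surface with Du Val singularities \cite{Rei83}.

\subsection{Hypersurfaces in weighted scrolls}\label{sub.scroll}

Give $t_0,t_1$ the bidegree $(0,-1)$. Let $v_1,v_2,\dots$ be finitely many variables of bidegrees $(w_i,e_i)$, where $w_i>0$, $e_i\geq0$, and at least two of the $e_i$ are positive. Let $P$ be the ring spanned by the monomials of bidegree $(n,0)$, graded by $n$. It is a normal toric ring, generated by the elements $t_0^{e_i-j}t_1^jv_i$ with $0\leq j\leq e_i$. For a bihomogeneous polynomial $\Phi$, put
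\[
R(\Phi)=P/(P\cap(\Phi)),\qquad X(\Phi)=\Proj R(\Phi).
\]
The second grading has at least two positive and two negative weights, so the quotient map to $\Spec P$ is a $\CC^*$-bundle in codimension $1$. Hence every graded prime of height $1$ in $P$ is $P\cap(\Phi)$ for a polynomial $\Phi$ that is unique up to a scalar. If $w_1=1$ and $e_1>0$, then the affine hypersurface obtained from $\Phi$ by setting $t_0=v_1=1$ is an open subset of $X(\Phi)$. We call it the \emph{standard chart}.

\begin{defn}\label{def.types}
In the first three types below, $s$ has bidegree $(q,0)$.
\begin{enumerate}
\item Type $\tU$, for $g\geq3$. The variables $x,y,z$ have bidegrees $(1,g)$, $(2,2g-4)$, $(3,3g-6)$, and
\[
\Phi=z^2+y^3+a(t,x,s)\,y+b(t,x,s)
\]
has bidegree $(6,6g-12)$.
\item Type $\tH(a_1,a_2)$, for $g\geq4$, where $a_1\geq a_2\geq0$ and $a_1+a_2=g-1$. The variables $x_i$ have bidegrees $(1,a_i)$, the variable $y$ has bidegree $(2,g-3)$, and
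\[
\Phi=y^2+\varphi(t,x)+s\,\psi(t,x)
\]
has bidegree $(4,2g-6)$.
\item Type $\tT(a_1,a_2,a_3)$, for $g\geq5$, where $a_1\geq a_2\geq a_3\geq0$, $a_2>0$, and $\sum a_i=g-2$. The variables $x_i$ have bidegrees $(1,a_i)$, and
\[
\Phi=\varphi(t,x)+s\,\psi(t,x)
\]
has bidegree $(3,g-4)$.
\item Type $\tP$, for $g=6$. Here
\[
\Phi=\varphi(x_1,x_2,x_3,y)+s\,\psi(x_1,x_2,x_3)
\]
has degree $5$ on $\PP(1,1,1,2,4)$. We let $P$ be the subring of polynomials of even degree, graded by half the degree, and define $R(\Phi)$ and $X(\Phi)$ as before. The standard chart is $x_1=1$.
\end{enumerate}
\end{defn}

By a \emph{polarized K3 surface} we mean a K3 surface $S$ with Du Val singularities, together with an ample line bundle $A$ such that $A^2=2g-2$ and $A$ is primitive on the minimal resolution. Put $R_S=\bigoplus_nH^0(S,nA)$.

We write $\Phi_0=\Phi|_{s=0}$ and regard it as an equation in the remaining variables. We call $\Phi$ \emph{admissible} if $R(\Phi_0)\cong R_S$ for a polarized K3 surface $(S,A)$.

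\begin{table}[ht]
\caption{The types that occur. The space $W$ consists of the equations $\Phi$ with a given $\Phi_0$. In the last column, $m$ is the coefficient in $\varphi$ of $x_2^3$ (type $\tH$), of $x_3^2$ (type $\tT$), or of $y^2$ (type $\tP$).}\label{tab}
\begin{tabular}{lclcl}
\hline
$V$ & $h+1$ & type & $\dim W$ & condition\\
\hline
$Q$ & $1$ & $\tU$, $\tH(2,1)$ & $1$ & none\\
 & & $\tH(3,0)$ & $2$ & $\psi\in\CC m$\\
\hline
$V_2$ & $11$ & $\tU$ & $11$ & none\\
\hline
$V_3$ & $6$ & $\tU$, $\tH(2,1)$ & $6$ & none\\
 & & $\tH(3,0)$ & $7$ & $\partial\psi/\partial x_2\in\CC m$\\
\hline
$V_4$ & $3$ & $\tU$, $\tH(2,2)$, $\tT(1,1,1)$, $\tT(2,1,0)$ & $3$ & none\\
 & & $\tH(3,1)$ & $4$ & $\partial\psi/\partial x_2=0$\\
\hline
$V_5$ & $1$ & $\tU$, $\tH(3,2)$, $\tT(2,1,1)$ & $1$ & none\\
 & & $\tH(4,1)$ & $3$ & $\psi\in\CC m^2$\\
 & & $\tT(2,2,0)$, $\tT(3,1,0)$ & $2$ & $\psi\in\CC m$\\
 & & $\tP$ & $3$ & $\psi\in\CC m$\\
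\hline
\end{tabular}
\end{table}

We view $W$ as a vector space with origin $\Phi_0$. Its dimension is a count of monomials. For example, in type $\tU$ with $q=2$, the possible terms involving $s$ are $sx^2y$, $sx^4$, and $s^2x^2$. Their coefficients are binary forms in $t$ of degrees $8-2g$, $12-2g$, and $12-4g$.

\subsection{K3 surfaces of small genus}

The moduli stack $\mathcal F_g$ of polarized K3 surfaces is smooth, irreducible, and Deligne--Mumford (see \cite[\S\,2]{AE}). By \cite{May} and \cite[\S\S\,5--7]{SD}, every polarized K3 surface satisfies one of the following.
\begin{itemize}
\item[(a)] On the minimal resolution, $A\sim\sigma+gF$, where $F$ is a fiber of an elliptic fibration and $\sigma$ is a section.
\item[(b)] $|A|$ defines a double cover of a surface of degree $g-1$ in $\PP^g$.
\item[(c)] $|A|$ embeds $S$ as a projectively normal surface. For $g\geq4$ its ideal is generated by quadrics and cubics. For $g\geq5$, either it is generated by quadrics, or the quadrics through $S$ cut out a $3$-fold of degree $g-2$.
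\end{itemize}
We call $(S,A)$ \emph{ordinary} if $R_S$ is the ring of
\[
S_{2,6}\subset\PP(1^3,2,3),\qquad S_{2,4}\subset\PP(1^4,2),\qquad S_{2,3}\subset\PP^4
\]
for $g=2,3,4$ respectively, or if $g\geq5$ and $R_S$ is generated in degree $1$ with relations generated in degree $2$.

\begin{lem}\label{lem.K3}
If $(S,A)$ is not ordinary, then $R_S\cong R(\Phi_0)$, where $\Phi_0$ has one of the types listed for $V$ in Table~\ref{tab}.
\end{lem}

\begin{proof}
In case (a), the Weierstrass equation gives a presentation of type $\tU$. For $g=2$ this is the ring of a surface $S_{2,6}$. For $g\geq3$, the surface $S$ is the Weierstrass model.

In case (b), $S$ is ordinary if $g\leq3$. Let $g\geq4$. As $A$ is primitive, the image $\Sigma$ is a scroll of some type $(a_1,a_2)$, possibly a cone. By duality the direct image of $\OO_S$ is $\OO_\Sigma\oplus\omega_\Sigma$, with multiplication given by a section $\varphi$ of $-2K_\Sigma$. Since $-K_\Sigma$ has bidegree $(2,g-3)$, we obtain type $\tH(a_1,a_2)$. For $(a_1,a_2)=(5,0)$, the form $\varphi$ has degree at most $2$ in $x_2$, so $S$ would be uniruled. For $(4,0)$ we get $S_{12}\subset\PP(1,1,4,6)$ with $A=\OO(4)$, which is twice the line bundle $\OO(2)$. The remaining pairs are those in the table.

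In case (c), a non-ordinary $S$ is a divisor on a $3$-fold of minimal degree. If this $3$-fold is the Veronese cone $\PP(1,1,1,2)$, then $A^2=10$ gives type $\tP$. If it is $\PP(1,1,e,e)$ with $e=g-2\geq3$, then $S$ has weighted degree $2e+2<3e$ and would be uniruled. Otherwise it is a scroll with $a_2>0$, and $S$ has an equation of some bidegree $(k,n)$. We have $k\geq3$ because $S$ is not uniruled, and $k\leq3$ by (c). Finally, $k(g-2)-n=2g-2$ gives $n=g-4$.
\end{proof}

\section{Extensions of K3 surfaces}\label{sec.ext}

In this section we reduce Problem~\ref{prob} to a question about graded rings and find all the candidates.

\begin{defn}
An \emph{extension} of $(S,A)$ is a non-negatively graded ring $R$ with a non-zero-divisor $s\in R_q$ and an isomorphism $R/(s)\cong R_S$. The \emph{trivial} extension is $R_S[s]$. An extension is \emph{smoothable} if it belongs to a flat family of extensions of polarized K3 surfaces, over an irreducible base, whose general member has $\Proj R$ a smooth member of $V$.
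\end{defn}

The ring $R_S$ is normal and Gorenstein with $a$-invariant $0$. So an extension $R$ is normal and Gorenstein with $a$-invariant $-q$. Put $X=\Proj R$. The group $\CC^*$ acts freely on the punctured cone over the ample divisor $S=\{s=0\}$. Hence $\OO_X(1)=\OO_X(A)$ for a Weil divisor $A$ that is Cartier outside a finite set disjoint from $S$. Moreover, $R=\bigoplus_nH^0(X,nA)$, and $-K_X\sim qA\sim S$ is Cartier.

For the trivial extension, $X$ is birational to $S\times\PP^1$. It is not rational, and it is not canonical because a resolution has $h^2(\OO)\neq0$.

\begin{lem}\label{lem.deg}
A canonical $3$-fold $X$ is a canonical degeneration of $V$ if and only if $X\cong\Proj R$ for a smoothable extension $R$.
\end{lem}

\begin{proof}
For the ``if'' part, restrict the family to a suitable smooth curve. The total space is Gorenstein along $X$, since $X$ is Gorenstein.

Conversely, let $\mathcal X\to C$ be a degeneration. We may shrink $C$ and make a finite base change. We first argue as in \cite{DeV} and \cite[\S\,7]{HP}. For sufficiently divisible $n$, the number $\chi(-nK)$ is constant in the family, so $c_1(X)\cdot c_2(X)=24$. By \eqref{eq.reid} the basket is empty, and $X$ is Gorenstein. Choose $S=\{s=0\}\in|-K_X|$ with Du Val singularities.

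Let $\mathcal A$ be the closure of a divisor generating the Picard group of the geometric generic fiber. The fibers are irreducible, so $-K_{\mathcal X}\sim q\mathcal A$. Put $A=\mathcal A|_X$. By inversion of adjunction $\mathcal X$ is klt. Thus the sheaves $\OO_{\mathcal X}(n\mathcal A)$ are Cohen--Macaulay \cite[Corollary~5.25]{KM} and restrict to $\OO_X(nA)$. Kawamata--Viehweg vanishing and Serre duality give $H^1(X,nA)=0$ for all $n$. So the section rings of the fibers form a flat family, and $s$ extends to $\mathcal X$.

The variety $\mathcal X$ is regular in codimension $2$ and has hypersurface singularities along $S$. By purity for complete intersections \cite[Exp.~X, Th\'eor\`eme~3.4]{SGA2}, the local cyclic cover associated with $\mathcal A$ is \'etale there. Hence $\mathcal A$ is Cartier along $S$, and the vanishing of $H^1$ shows that $\bigoplus_nH^0(X,nA)$ reduces to $R_S$ modulo $s$.

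Finally, we may extend $s$ so that the nearby surfaces are smooth. Their polarizations are primitive by the Lefschetz theorem. By simultaneous resolution, so is $A|_S$.
\end{proof}

\begin{lem}\label{lem.canonical}
Let $\Phi$ be admissible with $\Phi\neq\Phi_0$. Then $R(\Phi)$ is an extension, and $X=X(\Phi)$ is rational and canonical.
\end{lem}

\begin{proof}
The first assertion holds because $\Phi_0\neq0$. If $\Phi$ is linear in $s$, we can solve for $s$, so $X$ is rational. Otherwise $\Phi$ has type $\tU$ with $g=3$ and contains $s^2x^2$. Completing the square in $s$ on the standard chart gives an equation $uv=p(t_1,y)$, so $X$ is again rational.

By inversion of adjunction $X$ is canonical along $S$, hence outside a finite set. Let $\pi\colon\widetilde X\to X$ be a resolution. The higher direct images of $\OO_{\widetilde X}$ have finite support. Since $H^2(\widetilde X,\OO_{\widetilde X})=H^3(X,\OO_X)=0$, the Leray spectral sequence gives $R^2\pi_*\OO_{\widetilde X}=0$. By duality $\pi_*\omega_{\widetilde X}=\omega_X$, so $X$ is canonical.
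\end{proof}

\begin{prop}\label{prop.ext}
Suppose that $R_S=R(\Phi_0)$, with $\Phi_0$ of a type in Table~\ref{tab}. Then every extension $R$ of $(S,A)$ is isomorphic to $R(\Phi)$ for some $\Phi\in W$.
\end{prop}

\begin{proof}
{\bf Step 1}. \emph{The quadratic relations of $R_S$ hold in $R$.}

As $q\geq2$, we have $R_1=(R_S)_1$. In $R$, each quadratic relation takes a value $cs$ with $c\in\CC$, and $c=0$ if $q=3$.

In types $\tU$, $\tH$, and $\tT$, the relations are the minors of a matrix with two rows and at least three columns. The entries $\xi_i$ of its first row are linearly independent. If the minors take the values $c_{ij}s$, then
\[
\xi_ic_{jk}-\xi_jc_{ik}+\xi_kc_{ij}=0,
\]
so all the $c_{ij}$ vanish.

In type $\tP$, the relations are the entries of $\adj M$, where $M$ is a symmetric $3\times3$ matrix with six independent entries. If $\adj M=sN$ with $N$ constant, then $MN$ is a scalar matrix. Its off-diagonal entries give $N=0$.

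{\bf Step 2}. \emph{In type $\tH$, the new generators of degree $2$ have lifts of the form $y,ty,\dots,t^ey$, where $t=t_1/t_0$ and $e=g-3\geq1$.}

By Step 1, the subring generated by $R_1$ maps isomorphically onto the coordinate ring of the scroll $\Sigma$. Let $\KK$ be its fraction field, so $t\in\KK$. Choose arbitrary lifts $Y_0,\dots,Y_e\in R_2$. Take $0\neq\xi\in R_1$ with $t\xi\in R_1$. Then $\xi Y_{i+1}-t\xi Y_i\in sR_{3-q}$, and therefore $Y_i\in t^iY_0+\KK s$. We also have
\begin{equation}\label{eq.YY}
Y_iY_j\in\KK+sR_{4-q}\subset\KK+\KK s+\CC s^2+\sum_{k=0}^e\CC\,sY_k.
\end{equation}
Completing the square gives $y\in Y_0+\KK s$ with $y^2\in\KK+\KK s+\KK s^2$. The residue of $y$ modulo $s$ does not lie in $\KK$. So $1,s,s^2,y,sy$ are linearly independent over $\KK$.

Write $Y_i=t^iy+r_is$ with $r_i\in\KK$. Comparing the coefficients of $sy$ in \eqref{eq.YY}, we find that
\[
r_it^j+r_jt^i\ \text{ is a polynomial in $\CC[t]$ of degree at most $e$}
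\]
for all $i,j$. The pairs $(0,0)$ and $(e,e)$ give $r_0\in\CC[t]$ and $r_e\in\CC[t^{-1}]$. The pair $(0,e)$ then shows that both are constant. The pairs $(0,j)$ and $(j,e)$ now show that every $r_j$ is constant. Thus $t^iy\in R_2$, as required.

{\bf Step 3}. \emph{Types $\tH$, $\tT$, and $\tP$.}

By the previous steps, $R$ is a quotient of the $5$-dimensional ring $P$ of \S\,\ref{sub.scroll}. The kernel is a graded prime of height $1$, so $R=R(\Phi)$ for some $\Phi$. Reducing modulo $s$ shows that $\Phi|_{s=0}$ is a non-zero scalar multiple of the given $\Phi_0$. For degree reasons, $\Phi$ has the shape in Definition~\ref{def.types}.

{\bf Step 4}. \emph{Type $\tU$.}

By Step 1, $R_1$ has a basis $x,tx,\dots,t^gx$, where $t$ is a rational function on $X=\Proj R$. Let $\{F_\lambda\}$ be the pencil without fixed components defined by $t$. The divisor of $(t-\lambda)^gx$ is $D+gF_\lambda$ with $D\geq0$. Its restriction to $S$ is $\sigma$ plus $g$ times an elliptic fiber. Since $g>1$ and $X$ is smooth at the generic point of $\sigma$, we have $\sigma\not\subset F_\lambda$. As $S$ is Cartier, $F_\lambda\cap S$ has pure dimension $1$, so it is contained in that fiber. Hence $t$ is a morphism near $S$.

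Let $\nu\colon X'\to X$ be the normalized graph of $t$, with projection $f\colon X'\to\PP^1$. Put
\[
\mathcal R=\bigoplus_nf_*\OO_{X'}(\lfloor n\nu^*A\rfloor),\qquad \mathcal R_S=\bigoplus_nf_*\OO_S(nA).
\]
Then $H^0(\PP^1,\mathcal R)=R$, and the restriction $\mathcal R\to\mathcal R_S$ has kernel $s\mathcal R$. The Weierstrass algebra $\mathcal R_S$ is generated by the line bundles $\OO(g)x$, $\OO(2g-4)y$, and $\OO(3g-6)z$, hence by its global sections. So the restriction is surjective.

Locally on $\PP^1$, it follows that $\mathcal R$ is generated by $x$, $s$, and lifts of $y$ and $z$, with one relation of degree $6$. The lift of $z$ can be changed by a multiple of $sx^{3-q}$, and for $q=2$ the lift of $y$ can be changed by a multiple of $s$. There is exactly one choice for which the relation has no term linear in $z$ and no term quadratic in $y$. By uniqueness these lifts glue to liftings of the three line bundles. The relation is then an equation $\Phi\in W$, and taking global sections gives $R=R(\Phi)$.
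\end{proof}

\section{The locus of smoothable extensions}\label{sec.smooth}

We now let the K3 surface vary. Let $B\to\mathcal F_g$ be an \'etale chart, with $B$ affine and irreducible, and let $0\in B$ correspond to $(S,A)$. Write $R_b$ for the section ring of the surface $S_b$ over $b\in B$. The next lemma is a relative form of Pinkham's construction \cite{Pin}.

\begin{lem}\label{lem.Z}
There are finitely many vector bundles $N_1,N_2,\dots$ on $B$ and a closed subset $Z\subset\bigoplus_kN_k$ with the following properties.
\begin{enumerate}
\item The fiber $Z_b$ is the set of isomorphism classes of extensions of $S_b$, and its origin is the trivial extension.
\item $Z$ is stable under the action of $\CC^*$ with weight $k$ on $N_k$.
\item $Z$ carries a flat family of extensions, and every flat family of extensions over a $B$-variety induces a morphism to $Z$.
\end{enumerate}
\end{lem}

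\begin{proof}
The rings $R_b$ form a flat graded $\OO_B$-algebra $\mathcal B$. Choose homogeneous generators $v_i$ and relations $f_j$. Choose also a graded $\OO_B$-linear section of $\OO_B[v]\to\mathcal B$, and use it to regard elements of $\mathcal B$ as polynomials. Given an extension of $S_b$ and lifts $\tilde v_i$ of the generators, there are unique expansions
\[
f_j(\tilde v)=\sum_{k\geq1}s^k\gamma_{jk}(\tilde v),\qquad
\gamma_k=(\gamma_{jk})_j\in (M_k)_b,\quad M_k=\bigoplus_j\mathcal B_{\deg f_j-kq}.
\]
Changing $\tilde v_i$ by $s^k\eta_i$ does not affect $\gamma_1,\dots,\gamma_{k-1}$. It changes $\gamma_k$ by the image of $(\eta_i)$ under the Jacobian map
\[
J_k\colon\bigoplus_i\mathcal B_{\deg v_i-kq}\to M_k.
\]

The kernel of $J_k$ at $b$ consists of the derivations of $R_b$ of degree $-kq$. These embed in the space of reflexive $1$-forms on $S_b$, because $K_{S_b}\sim0$ and $A$ is effective. That space is zero, so $J_k$ is injective on every fiber. Choose a subbundle $N_k\subset M_k$ complementary to its image. By induction on $k$, every extension has unique lifts $\tilde v_i$ for which all the $\gamma_k$ lie in $N_k$. This procedure works in families.

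Conversely, a point $(b,\gamma)$ defines a ring $R=\CC[v,s]/(f_j-\sum_ks^k\gamma_{jk})$ with $R/(s)=R_b$. It is an extension if and only if $\dim R_n\geq\sum_{k\geq0}\dim(R_b)_{n-kq}$ for all $n$. These are closed conditions, and they define $Z$. The family over the reduced scheme $Z$ has constant Hilbert function, so it is flat. The action of $\CC^*$ rescales $s$.
\end{proof}

We call $\gamma_1\in N_1$ the \emph{first-order class} of an extension. It vanishes exactly when the generators have lifts satisfying all the relations modulo $s^2$.

\begin{prop}\label{prop.Zsm}
The smoothable extensions form an irreducible closed subset $Z^{\sm}\subset Z$ containing the zero section. Its fiber $Z_0^{\sm}$ has the following properties.
\begin{enumerate}
\item Every irreducible component of $Z_0^{\sm}$ has dimension at least $h+1$.
\item If $h=0$, then $(Z^{\sm}_0\setminus\{0\})/\CC^*$ is connected.
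\item If $V=V_3$, then $Z_0^{\sm}$ is a union of closed subsets of dimension $6$, on each of which the first-order classes lie in a vector space of dimension at most $6$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that, for general $b$, the fiber $Z_b$ is irreducible of dimension $h+1$ and its general point gives a smooth member of $V$.

For $V\neq V_5$, the surface $S_b$ is a sextic in $\PP(1^3,3)$, a quartic, or a complete intersection of type $(2,3)$ or $(2,2,2)$. Its extensions are obtained by adding multiples of $s$ to the equations. The only freedom in the lifts is to complete the square in the sextic. The numbers of parameters for $Q,V_1,V_2,V_3,V_4$ are therefore
\[
1,\qquad 15+6+1,\qquad 10+1,\qquad 5+1,\qquad 3.
\]

For $V=V_5$, the surface $S_b$ is a quadric section of the smooth $3$-fold $V_5$ by \cite{Muk}. An extension is determined by the values $c_is$ of its six quadrics. Five of them are the Pfaffians of a skew matrix $M$, and their syzygies give $M\cdot(c_1,\dots,c_5)^T=0$. If this vector were non-zero, then $M$ would have a zero row in a suitable basis, and four Pfaffians would vanish. So only $c_6$ can be non-zero, and $Z_b$ is a line.

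Hence there is a dense open subset $B^\circ\subset B$ such that $Z|_{B^\circ}$ is irreducible of dimension $\dim B+h+1$. Let $Z^{\sm}$ be its closure. It contains the zero section, and its points are smoothable.

Conversely, by the classification of smooth members of $V$ \cite{IP}, the pairs consisting of such a member and an anti-canonical section with Du Val zero locus are parametrized by an irreducible variety $T$. We have just seen that $T$ dominates $\mathcal F_g$. So every component of $T\times_{\mathcal F_g}B$ dominates $B$, and therefore maps into $Z^{\sm}$. It follows that $Z^{\sm}$ contains all smoothable extensions.

Assertion (1) is the theorem on dimensions of fibers. If $h=0$, then the quotient by $\CC^*$ of the complement of the zero section in $Z^{\sm}$ is irreducible, and it is projective and birational over $B$. As $B$ is normal, Zariski's connectedness theorem gives (2).

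For (3), take $z\in Z_0^{\sm}$. Choose a map from a smooth pointed curve $(\Gamma,o)$ to $(Z^{\sm},z)$ whose general point lies over $B^\circ$. After shrinking $\Gamma$, the closure of $Z\times_B(\Gamma\setminus\{o\})$ in $Z^{\sm}\times_B\Gamma$ is irreducible of dimension $7$. Its special fiber has dimension $6$ and contains $z$. For $b\in B^\circ$, the first-order class depends linearly on the six parameters above. So the first-order classes on the special fiber lie in a limit, in a Grassmannian, of vector spaces of dimension at most $6$.
\end{proof}

\begin{cor}\label{cor.easy}
In the setting of Proposition~\ref{prop.ext}, the induced map $W\to Z_0$ is finite and surjective. If $\dim W=h+1$, then every extension of $(S,A)$ is smoothable.
\end{cor}

\begin{proof}
The map is surjective by Proposition~\ref{prop.ext}. It is equivariant for actions of $\CC^*$ with positive weights. By Lemma~\ref{lem.canonical}, only the origin maps to the origin, so the map is finite. Thus $Z_0$ is irreducible of dimension $\dim W$, and Proposition~\ref{prop.Zsm}(1) applies.
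\end{proof}

This leaves the seven types in Table~\ref{tab} for which $\dim W>h+1$.

\section{A topological obstruction to smoothing}\label{sec.obs}

The following criterion uses only an open subset of $X$. In particular, it needs no information on deformations of the point where $A$ is not Cartier.

\begin{lem}\label{lem.obs}
Let $X$ be a canonical degeneration of $V$. Suppose that $X$ has an analytic open subset
\[
U=\{(u,v,y,w)\in\CC^4\mid |u|<\delta,\ u^kv=y^2+p(w,u)\},
\]
where $p$ is a polynomial and $p(w,0)$ has degree $d\geq1$. Assume that $k=1$, or that $k=2$ and $p(w,0)$ has only simple roots. Then $h\geq\lfloor(d-1)/2\rfloor$.
\end{lem}

\begin{proof}
Put $p_0(w)=p(w,0)$. Choose a small $\epsilon$ such that $p_0+\epsilon$ has simple roots, and consider
\[
M_\epsilon=\{uv=y^2+p_0(w)+\epsilon\}.
\]
We recall the standard chain of spheres in $M_\epsilon$ (see \cite[\S\,6]{KS}). Join the $d$ roots by a simple chain of $d-1$ arcs in a fixed disc. Over a point $w$ of an arc, with $\lambda=p_0(w)+\epsilon$, take the set
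\[
(u,v,y)=\sqrt\lambda\,\big(c^{-1}(\xi_1+i\xi_2),\ c(\xi_1-i\xi_2),\ i\xi_3\big),\qquad \xi\in S^2,
\]
where $c>0$ is fixed. Each arc gives a $3$-sphere. Consecutive spheres have intersection number $\pm1$, and the others are disjoint. Their skew-symmetric intersection matrix has rank $\rho=2\lfloor(d-1)/2\rfloor$. For large $c$, the spheres lie in a compact subset of $\{|u|<\delta\}$ that is independent of $\epsilon$.

A nearby smooth fiber $X'$ of the degeneration has $b_3(X')=2h$. It is therefore enough to find $3$-cycles in $X'$ whose intersection matrix has rank $\rho$.

Let $k=1$. After translating $v$, we may assume that $p=p_0$. Then $U$ has finitely many singular points, all of them hypersurface singularities. The smooth fibers of the versal deformation of such a point form a connected family. So any two smoothings of a compact domain in $U$ with these points in its interior are diffeomorphic, preserving orientation. Hence $X'$ contains a copy of the part of $M_\epsilon$ carrying the spheres.

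Let $k=2$. Then $U$ is smooth, and so is $U_0=\{u^2v=y^2+p_0(w)\}$. The map $u\mapsto u^2$ makes $U_0$ a finite double cover of $M_0$. Pullback on $H^3_c$ multiplies the intersection form by $2$, so the form on $H_3(U_0,\mathbb Q)$ has rank at least $\rho$. For $\tau\neq0$, rescaling $u$ and $v$ identifies $U$ with
\[
\{u^2v=y^2+p(w,\tau u),\ |\tau u|<\delta\}.
\]
Letting $\tau\to0$, we see that every compact domain in $U_0$ embeds in $U$, preserving orientation. It then embeds in $X'$ as well.
\end{proof}

\section{The exceptional cases}\label{sec.exc}

\begin{thm}\label{thm.exc}
Let $R_S=R(\Phi_0)$, with $\Phi_0$ of one of the seven types for which $\dim W>h+1$. Let $W'\subset W$ be the subspace defined by the last column of Table~\ref{tab}. Then $Z_0^{\sm}$ is the image of $W'$.
\end{thm}

\begin{proof}
We identify $W$ with the space of forms $\psi$, and call $\psi$ smoothable if its extension is. By Lemmas~\ref{lem.deg} and~\ref{lem.canonical}, a non-zero smoothable $\psi$ gives a canonical degeneration. So Lemma~\ref{lem.obs} applies to the standard chart of $X(\Phi)$. Wherever $m$ appears in the table it is non-zero, since otherwise $S$ would be uniruled.

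\begin{claim}
The theorem holds for $Q$ and type $\tH(3,0)$.
\end{claim}

\begin{proof}
Choose coordinates so that $m=t_0x_1$. If $\psi\notin\CC m$, we may assume that $\psi=t_1x_1$. The standard chart is
\[
y^2+x_2^3+(\text{terms of lower degree in }x_2)+st_1=0.
\]
Lemma~\ref{lem.obs}, with $u=t_1$, $w=x_2$, $k=1$, and $d=3$, shows that $\psi$ is not smoothable. Since $\dim Z_0^{\sm}\geq1$, the line $\CC m$ is smoothable.
\end{proof}

\begin{claim}
The theorem holds for $V_3$ and type $\tH(3,0)$.
\end{claim}

\begin{proof}
With subscripts on coefficients denoting degrees in $t$, write
\begin{align*}
\varphi&=\ell x_1x_2^3+\alpha_4x_1^2x_2^2+\alpha_7x_1^3x_2+\alpha_{10}x_1^4,\\
\psi&=\ell'x_1x_2+\beta_4x_1^2,
\end{align*}
where $\ell$ and $\ell'$ are linear. Suppose that $\ell'\notin\CC\ell$ and that $\ell'$ does not divide $\beta_4$. Take $\ell'=t_0$ and $\ell=t_1$. On the standard chart, put $w=t_1$ and $u=x_2+\beta_4$. Then
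\[
\varphi|_{u=0}=-w\beta_4^3+\alpha_4\beta_4^2-\alpha_7\beta_4+\alpha_{10}
\]
has degree $13$. As $h=5<6$, Lemma~\ref{lem.obs} shows that $\psi$ is not smoothable. So the smoothable forms lie in the union of $W'$ and the hypersurface where the resultant of $\ell'$ and $\beta_4$ vanishes. That hypersurface is irreducible and not linear.

The first-order class is a linear function of $\psi$. We check that it is injective. Let $Y_i=t_iy$, and suppose that lifts $Y_i+c_is$ satisfy the relations of $R_S$ modulo $s^2$. The relation $t_0^3x_1\cdot Y_1=t_0^2t_1x_1\cdot Y_0$ gives $c_0=c_1=0$. The relation $Y_0^2+t_0^2\varphi=0$ then gives $\psi=0$.

By Proposition~\ref{prop.Zsm}(3), the smoothable forms therefore make up a non-empty union of hyperplanes in the $7$-dimensional space $W$. The only available hyperplane is $W'$.
\end{proof}

\begin{claim}
The theorem holds for $V_4$ and type $\tH(3,1)$.
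\end{claim}

\begin{proof}
Up to a scalar, a form outside $W'$ is $\psi=x_1x_2+\beta x_1^2$, with $\beta$ quadratic in $t$. Setting $x_1=1$ and $x_2=-\beta$ in $\varphi$ gives a binary octic. It vanishes identically for at most four forms $\beta$. For any other $\beta$, choose $t_0$ not dividing it. Lemma~\ref{lem.obs}, with $u=x_2+\beta$, $w=t_1$, and $d=8$, shows that $\psi$ is not smoothable, since $h=2<3$.

So the smoothable forms lie in the union of $W'$ and at most four lines. Since $\dim W'=3=h+1$, Proposition~\ref{prop.Zsm}(1) gives the claim.
\end{proof}

In the remaining cases $V=V_5$ and $h=0$, so Lemma~\ref{lem.obs} excludes every $d\geq3$. By Proposition~\ref{prop.Zsm}(2), it is enough to prove that only finitely many lines in $W$ are smoothable and that $W'$ is one of them.

\begin{claim}
The theorem holds for types $\tT(2,2,0)$, $\tT(3,1,0)$, and $\tP$.
\end{claim}

\begin{proof}
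Write $\varphi=m\zeta^2+\alpha\zeta+\beta$, where $\zeta=x_3$ in type $\tT$ and $\zeta=y$ in type $\tP$. Put $\Delta=\alpha^2-4m\beta$, which is non-zero as $\varphi$ is irreducible. In each case we choose coordinates so that $m=1$ on the standard chart. Completing the square in $\zeta$ brings the chart into the form of Lemma~\ref{lem.obs}, with $k=1$, $u=\psi$, and $p=-\Delta/4$, for every $\psi\notin\CC m$. Call the line $\CC\psi$ \emph{special} if it differs from $\CC m$ and the lemma does not exclude it. We show that there are finitely many special lines, and none if $\varphi$ is general.

In type $\tT(2,2,0)$, take $m=x_1$, $\psi=x_2-\lambda x_1$, and $w=t_1$. At $(x_1,x_2)=(1,\lambda)$, the form $\Delta$ is a binary quartic in $t$. If it is non-zero, a general choice of $t_0$ gives $d=4$. It vanishes for only finitely many $\lambda$. Its vanishing imposes five conditions on $\beta$, so this never happens for general $\varphi$.

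In type $\tT(3,1,0)$, take $m=t_0x_1$, $\psi=(t_1-\lambda t_0)x_1$, and $w=x_2$. The coefficient of $x_2^2$ in $\alpha$ is a constant $\alpha_0$, and that of $x_2^3$ in $\beta$ is a linear form $\beta_1(t)$. We have $d\geq3$ unless $\alpha_0=\beta_1(1,\lambda)=0$. Since $x_1$ does not divide $\varphi$, this happens for at most one $\lambda$. For general $\varphi$ we have $\alpha_0\neq0$.

In type $\tP$, take $m=x_1$. The double plane branched along the sextic $\Delta$ is birational to $S$. As $S$ is not uniruled, $\Delta$ is reduced and has no point of multiplicity greater than $3$. We have $d\geq3$ unless the line $\{\psi=0\}$ meets $\Delta$ with multiplicity at least $4$ at the point $x_1=\psi=0$. Such a line is tangent to $\Delta$ at that point. If $x_1$ divides $\Delta$, the point must moreover be singular on $\Delta$. This leaves finitely many lines. For general $\varphi$, the sextic is smooth with tangent $\{x_1=0\}$ wherever it meets that line, so there are none.

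Thus only finitely many lines are smoothable. Now let $\varphi$ vary with $m$ fixed. The admissible forms are an open subset of an affine space. For general $\varphi$, some line is smoothable by Proposition~\ref{prop.Zsm}(1), and it can only be $\CC m$. Smoothability is a closed condition, so $\CC m$ is smoothable for every admissible $\varphi$.
\end{proof}

\begin{claim}
The theorem holds for type $\tH(4,1)$.
\end{claim}

\begin{proof}
Take $m=t_0x_1$. We have $\psi=\beta x_1^2$, with $\beta$ quadratic in $t$. If $\beta\notin\CC t_0^2$, then $\beta$ has a root with $t_0\neq0$, say $t_1=0$, of multiplicity $k\in\{1,2\}$. Near $u=t_1=0$, the standard chart has the form in Lemma~\ref{lem.obs}, with $w=x_2$ and $d=3$. The cubic $p(w,0)$ defines a fiber of an elliptic fibration on $S$, and only finitely many fibers are singular. So a smoothable $\beta\notin\CC t_0^2$ is the square of a linear form vanishing at one of finitely many points.

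It remains to smooth $\psi=m^2$. Denote the summands of $\OO(3)\oplus\OO(2)\oplus\OO(1)$ on $\PP^1$ by $\xi_1,\xi_2,x_2$. For $\tau\in\CC$, let $\mathcal E_\tau$ be the quotient bundle defined by
\[
t_0\xi_2-t_1^2\xi_1=\tau x_2.
\]
For $\tau\neq0$ it is $\OO(3)\oplus\OO(2)$. For $\tau=0$ it is $\OO(4)\oplus\OO(1)$, with $\xi_1=t_0x_1$ and $\xi_2=t_1^2x_1$.

The coefficient of $x_1^jx_2^{4-j}$ in $\varphi$ is a binary form of degree $3j-2$. It belongs to the ideal $(t_0,t_1^2)^j$: for $j=1$ it is $t_0$, and for $j\geq2$ its degree is at least $2j$. So $\varphi$ is a polynomial in $t,\xi_1,\xi_2,x_2$, and extends to a family $\varphi_\tau\in H^0(\Sym^4\mathcal E_\tau(-6))$.

The equations $y^2+\varphi_\tau+s\xi_1^2$ define a flat family of extensions near $\tau=0$. For $\tau\neq0$ they have type $\tH(3,2)$, so they are smoothable by Corollary~\ref{cor.easy}. Hence so is the member at $\tau=0$, which has $\psi=m^2$.
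\end{proof}

The five claims cover all seven types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
A $3$-fold in (1) is smoothed by moving its equations, or its skew matrix, to general ones. The total space is $\mathbb Q$-Gorenstein by adjunction. A $3$-fold in (2) is canonical by Lemma~\ref{lem.canonical}. Its extension is smoothable by Corollary~\ref{cor.easy} or Theorem~\ref{thm.exc}, so it is a canonical degeneration by Lemma~\ref{lem.deg}.

Conversely, let $X$ be a canonical degeneration. By Lemma~\ref{lem.deg}, $X=\Proj R$ for a non-trivial smoothable extension $R$ of some $(S,A)$. If $(S,A)$ is not ordinary, then $X$ is as in (2) by Lemma~\ref{lem.K3}, Proposition~\ref{prop.ext}, and Theorem~\ref{thm.exc}.

Let $(S,A)$ be ordinary. If $g\leq4$, then $R$ is a complete intersection of the same degrees as $R_S$, with the extra variable $s$. For $V=Q$, this variable occurs in the cubic equation and can be eliminated. If $g\geq5$, then $s$ occurs in a quadratic relation, so $R$ is generated in degree $1$. For $g=5$ we obtain $X_{2,2}\subset\PP^5$. For $g=6$, the ring $R$ is Gorenstein of codimension $3$ with $h$-vector $(1,3,1)$. By the structure theorem of Buchsbaum and Eisenbud \cite{BE}, its ideal is generated by the Pfaffians of a skew-symmetric $5\times5$ matrix of linear forms. So $X$ is as in (1).
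\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.Q}]
The canonical quadrics are those of rank at least $3$. In the other cases of Theorem~\ref{thm.main}, rescaling and translating $s$ removes from $\Phi_0$ all multiples of the coefficient of $s$.

In type $\tU$ this gives (2). In type $\tH(2,1)$ it gives $y^2+sx_1+c(t)x_2^4$ with $c$ quadratic, hence (3). In type $\tH(3,0)$ it gives
\[
y^2+st_0x_1+t_1^4x_1^2\,c(x_2,t_1^3x_1),
\]
where $c$ is a binary quadratic form. Setting $x_1=1$ identifies $R(\Phi)$ with the third Veronese subring of a hypersurface ring of degree $10$ in $\PP(1,1,3,5,9)$. Scalings and the substitution $x_2\mapsto x_2+\lambda t_1^3$ reduce $c$ to the five forms in (4).

Each of these equations becomes admissible after a general translation of $s$. In (2), we obtain a general Weierstrass surface. In (3) and (4), Bertini's theorem shows that the branch curve is at worst nodal on the smooth locus of the scroll. In (4), the term $t_0x_2^3$ gives a point of type $A_2$ over the vertex. So all twelve $3$-folds occur.

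It remains to distinguish them. The four groups are distinguished by the type of a general anti-canonical surface $S$. Its polarization is determined by $-K_X|_S$, because $\Pic S$ is torsion-free.

In (3), the vertex, where only $s$ is non-zero, is a singular point. Away from it, the singular locus is respectively empty, one node, and a curve.

In (4), consider the universal covers of the smooth loci of the germs of $X$. For the first four values of $c$, the singular germs that arise in this way are $y^2+uv+w^n=0$, where $n$ runs through
\[
\{4\},\qquad\{4,2\},\qquad\{7\},\qquad\{10\}
\]
respectively. For $c=0$ we have $X\cong\PP(1,2,6,9)$, and no singular germ arises. Hence the twelve $3$-folds are pairwise non-isomorphic.
\end{proof}

\begin{thebibliography}{KLPZ26}

\bibitem[AE23]{AE} V.~Alexeev and P.~Engel, \emph{Compact moduli of K3 surfaces}, Ann. of Math. (2) \textbf{198} (2023).

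\bibitem[ADL23]{ADL} K.~Ascher, K.~DeVleming, and Y.~Liu, \emph{K-stability and birational models of moduli of quartic K3 surfaces}, Invent. Math. \textbf{232} (2023); arXiv:2108.06848.

\bibitem[Bea04]{Bea} A.~Beauville, \emph{Fano threefolds and K3 surfaces}, The Fano Conference, Univ. Torino, 2004.

\bibitem[BE77]{BE} D.~Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. \textbf{99} (1977).

\bibitem[CD20]{CD} C.~Ciliberto and T.~Dedieu, \emph{$K3$ curves with index $k>1$}, arXiv:2012.10642.

\bibitem[DS21]{DS} T.~Dedieu and E.~Sernesi, \emph{Deformations and extensions of Gorenstein weighted projective spaces}, arXiv:2103.08210.

\bibitem[DeV19]{DeV} K.~DeVleming, \emph{Moduli of surfaces in $\PP^3$}, arXiv:1903.09230.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

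\bibitem[HP24]{HP} A.~H\"oring and T.~Peternell, \emph{Klt degenerations of projective spaces}, arXiv:2403.05250.

\bibitem[IP99]{IP} V.~A.~Iskovskikh and Yu.~G.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci., vol.~47, Springer, 1999.

\bibitem[KLPZ26]{KLPZ} A.-S.~Kaloghiros, Y.~Liu, A.~Petracci, and J.~Zhao, \emph{The boundary of K-moduli of prime Fano threefolds of genus twelve}, arXiv:2603.29827.

\bibitem[KS02]{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LX19]{LX} Y.~Liu and C.~Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. \textbf{168} (2019).

\bibitem[May72]{May} A.~Mayer, \emph{Families of K-3 surfaces}, Nagoya Math. J. \textbf{48} (1972).

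\bibitem[Muk88]{Muk} S.~Mukai, \emph{Curves, K3 surfaces and Fano $3$-folds of genus $\leq10$}, Algebraic geometry and commutative algebra, Vol.~I, Kinokuniya, 1988.

\bibitem[Pin74]{Pin} H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem[Rei83]{Rei83} M.~Reid, \emph{Projective morphisms according to Kawamata}, Warwick preprint, 1983.

\bibitem[Rei87]{Rei87} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math., vol.~46, Amer. Math. Soc., 1987.

\bibitem[Rei90]{Rei90} M.~Reid, \emph{Infinitesimal view of extending a hyperplane section: deformation theory and computer algebra}, Lecture Notes in Math., vol.~1417, Springer, 1990.

\bibitem[SD74]{SD} B.~Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. \textbf{96} (1974).

\bibitem[SS17]{SS} C.~Spotti and S.~Sun, \emph{Explicit Gromov--Hausdorff compactifications of moduli spaces of K\"ahler--Einstein Fano manifolds}, Pure Appl. Math. Q. \textbf{13} (2017).

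\end{thebibliography}

\end{document}
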